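# Mean-field particle systems mix like their limit: uniform relaxation and cutoff without a smallness condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ particles with mean-field interaction, either through their jumps on a general state space or through their drift on a compact manifold. We prove that exponential stability of the nonlinear limit equation forces the whole particle system to converge in total variation at a rate independent of $N$. We assume no smallness, convexity or reversibility, and the invariant law need not be known. From every initial configuration, the mixing time equals that of $N$ independent nonlinear particles up to an additive constant, which gives cutoff with a bounded window. For smooth interactions we identify the cutoff constant, prove a converse, and prove a metastable version at every linearly stable equilibrium.

## 1. Introduction and results

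Monmarché [1] proved two statements about a well-mixing Markov process perturbed by *sufficiently weak* mean-field jumps. The nonlinear equation is exponentially stable, and the particle system relaxes at a rate independent of $N$. We show that the first statement implies the second for interactions of any strength, and we determine when the particle system mixes.

### 1.1 Previous results

- **Rates uniform in $N$.** These are known under convexity, dissipativity or weak-interaction conditions [1–4]. For Gibbs measures they are known up to the phase transition, through log-Sobolev inequalities [5, 6]. Monmarché [7] recently proved that the mean-field Polyak–Łojasiewicz inequality implies a uniform log-Sobolev inequality, for gradient diffusions whose energy is convex up to finitely many modes. This is the qualitative part of a conjecture in [8]. These functional-inequality methods use the Gibbs structure.
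- **Consequences of stability alone.** Stability of the limit gives uniform-in-time weak propagation of chaos [9, 10]. Local stability gives exponentially long confinement of the empirical measure [11]. These results do not give mixing of the $N$-particle law.
- **Cutoff.** It is known for the Curie–Weiss Ising and Potts models [12, 13], for product chains [14], and for non-negatively curved diffusions [15]. The closest general theorem is that of Barbour, Brightwell and Luczak [16]. They prove cutoff with a bounded window for density-dependent chains in $\mathbb Z^d$ with a stable fixed point. This covers the occupation numbers of particles with finitely many states.

To my knowledge, neither a uniform rate nor cutoff has previously been deduced from stability alone when the limit equation is infinite-dimensional.

### 1.2 Setting

Let $E$ be a Polish space and $\mathsf B$ the closed unit ball of a separable Hilbert space $\mathsf H$. Let $\phi:E\to\mathsf B$ be Borel. A particle that feels the *field* $u\in\mathsf B$ has a generator $L_u$ of one of two types.

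**(J) Jump interaction.**
$$L_uf(x)=Lf(x)+\int (f(z)-f(x))\,r(x,z,u)\,Q(x,dz).$$
Here $Q$ is a Markov kernel and $r$ is Borel with $0<\inf r\le\sup r<\infty$. The operator $L$ generates any conservative Borel Markov process with càdlàg paths whose semigroup satisfies Doeblin's condition: $P_{t_0}(x,\cdot)\ge\alpha\kappa$ for all $x$, for some $\alpha\in(0,1)$ and some probability $\kappa$. We normalize $t_0=1$.

We construct the process as follows. The particle has a Poisson clock of rate $\Lambda=2\sup r$ and follows $L$ between rings. At a ring it draws $z\sim Q(x,\cdot)$ and accepts this move with probability $r(x,z,u)/\Lambda$.

**(D) Drift interaction.** $E$ is a compact connected Riemannian manifold without boundary, $L=\Delta$, and
$$L_uf=\Delta f+b(\cdot,u)\cdot\nabla f,$$
with $b$ bounded and Borel.

We assume that $r$, respectively $b$, is Lipschitz in $u$, uniformly in the other variables. The Lipschitz constant is arbitrary. Smooth pair interactions on a compact manifold are included, by taking $\phi(y)$ proportional to $\delta_y$ in a negative Sobolev space.

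In the **particle system** $X_t\in E^N$, every particle feels the field $u(X_{t-})$, where $u(x)=N^{-1}\sum_i\phi(x_i)$. Its semigroup is $R_t$.

For a deterministic field $(v_t)$, let $U^v_{s,t}$ be the one-particle transition kernel and $\mathbf U^v_{s,t}=(U^v_{s,t})^{\otimes N}$. The **nonlinear flow** is defined by
$$\Phi_t\mu=\mu U^{v^\mu}_{0,t},\qquad v^\mu_t=(\Phi_t\mu)(\phi).$$

Write $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$ and $h(\mu,\nu)^2=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$, so that $h^2/2\le\|\cdot\|\le h$. Constants $C,c>0$ may change from line to line. They never depend on $N$, on time, or on the initial law. We write
$$\rho\preceq\sigma\quad\text{if}\quad\rho(A)\le C\sigma(A)^c\ \text{ for all Borel }A\subset E^N.$$
This relation bounds the relative entropy of $\rho$ with respect to $\sigma$, and a Rényi divergence of some order above one, by a constant.

Our stability hypothesis is the conclusion that [1, Theorem 1] gives for weak interactions:
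$$\|\Phi_t\mu-\Phi_t\nu\|\le Ce^{-ct}\|\mu-\nu\|\qquad\text{for all }\mu,\nu,t.\tag{S}$$
It implies that $\Phi$ has a unique equilibrium $\pi$. Set $u_*=\pi(\phi)$ and $\Pi_\infty=\pi^{\otimes N}$. Let $U_t$ and $\mathbf U_t$ be the semigroups with constant field $u_*$.

### 1.3 Results

Let $\rho=\mu_1\otimes\dots\otimes\mu_N$ be any product law, for instance a deterministic configuration. Put $\bar\mu=N^{-1}\sum_i\mu_i$ and
$$\Pi_t=\bigotimes_{i}\mu_iU^{v^{\bar\mu}}_{0,t},\qquad S(t)=\sum_{i}h\big(\mu_iU^{v^{\bar\mu}}_{0,t},\pi\big)^2,\qquad \tau(\rho)=\inf\{t\ge0:S(t)\le1\}.$$
Thus $\Pi_t$ is the law of $N$ *independent* particles driven by the limit equation.

**Theorem 1.** *Assume (S). For every $N$, the particle system has a unique invariant law $\pi_N$. For every product law $\rho$, with $\tau=\tau(\rho)$,*
$$\rho R_t\preceq\Pi_t\quad(t\ge0),\qquad \pi_N\preceq\Pi_\infty,\tag{1}$$
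$$\|\rho R_{\tau+s}-\pi_N\|\le Ce^{-cs}\quad(s\ge0),\tag{2}$$
$$\|\rho R_{\tau-s}-\pi_N\|\ge1-C\exp(-ce^{cs})\quad(0<s\le\tau).\tag{3}$$
*The worst-case distance $d_N(t)=\sup_x\|\delta_xR_t-\pi_N\|$ satisfies (2) and (3) around $\tau_N=\sup_\rho\tau(\rho)$. Moreover $d_N(t)\le CNe^{-ct}$.*

The next two theorems use a smoothness assumption.

**(R)** The coefficient $r$, respectively $b$, is differentiable in $u$, with a derivative that is Lipschitz in $u$ uniformly in the other variables.

Under (R), the flow has a linearization $\mathcal T_t$ at any equilibrium $\pi$, acting on signed measures of mass zero (Section 6). We will see that the following limits exist, possibly equal to $+\infty$:
$$\lambda_{\rm lin}=-\lim_{t\to\infty}\frac1t\log\|\mathcal T_t\|,\qquad\lambda_{\rm Hel}=-\lim_{t\to\infty}\frac1t\log\sup_xh(\delta_xU_t,\pi).$$

**Theorem 2.** *Under (R), the following are equivalent.*

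1. *For some equilibrium $\pi$, $\ \sup_\mu\|\Phi_t\mu-\pi\|\le Ce^{-ct}$.*
2. *For some equilibrium $\pi$, $\ \sup_\mu\|\Phi_t\mu-\pi\|\to0$ and $\lambda_{\rm lin}>0$.*
3. *(S) holds.*
4. *For all $N$ and $x,y\in E^N$, the first marginals of $\delta_xR_t$ and $\delta_yR_t$ are at distance at most $Ce^{-ct}$.*

*When they hold,*
$$\lim_{N\to\infty}\frac{\tau_N}{\log N}=\frac1{2\min(\lambda_{\rm lin},\lambda_{\rm Hel})}.\tag{4}$$

**Theorem 3.** *Assume (R) but not (S). Let $\pi$ be any equilibrium with $\lambda_{\rm lin}>0$, and let $\mathcal B$ be a set of laws on which $\Phi_t\to\pi$ uniformly. Define $\pi_N=\Pi_\infty R_N$, the law at time $N$ starting from $\Pi_\infty$. Then, for large $N$, for product laws with $\bar\mu\in\mathcal B$, and for times up to $e^{cN}$, the bounds (1) and (3) hold, and (2) holds with $Ce^{-cN}$ added to its right side.*

Section 8 gives explicit cutoff times for the XY, Heisenberg and Kuramoto–Sakaguchi models up to their thresholds.

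**Scope.** We require uniformly ergodic one-particle dynamics and, in (J), rates bounded below relative to a fixed kernel. The Lyapunov setting of [1] and Fleming–Viot systems on continuous spaces are therefore not covered. The constant $c$ in (2) is not sharp.

The proofs use the empirical field only through estimates at precision $N^{-1/2}$. They are unchanged if each particle's field is altered by $O(1/N)$, for instance by removing self-interaction.

**Method.** The empirical field stays within $O(N^{-1/2})$ of its limit (Section 3). Replacing one field by the other then costs $O(1)$ in entropy per unit time, which diverges on the mixing time scale. The main step, in Section 4, shows that the cost for the *final configuration* stays bounded. Section 5 turns this into a uniform rate, by a Harris-type argument in which a class of laws plays the role of the small set.

## 2. Preliminaries

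Let $\|Y\|_{\psi_p}=\inf\{a:\mathbb Ee^{(|Y|/a)^p}\le2\}$ for $p=1,2$. These are norms, and $\||Y|^2\|_{\psi_1}=\|Y\|_{\psi_2}^2$. We use two classical facts.

- Independent centered $\mathsf H$-valued variables with $|Y_i|\le1$ satisfy $\|\sum_{i\le N}Y_i\|_{\psi_2}\le C\sqrt N$ [17].
- In case (D), the density of $U^v_{s,s+1}(x,\cdot)$ lies between two positive constants, uniformly in $x,s,v$. These are the heat kernel bounds for bounded measurable drifts [18].

In both cases $U^v_{s,s+1}$ satisfies a uniform Doeblin condition. In (J), this follows by restricting to the event that the clock does not ring. Hence
$$\|(\mu-\nu)U^v_{s,t}\|\le Ce^{-c(t-s)}\|\mu-\nu\|.\tag{5}$$

**Lemma 4.** *Let $\mathbb P,\mathbb P'$ be the laws on $[0,t]$ of two systems with the same initial law, in which particle $i$ feels the predictable field $w_i$, respectively $w_i'$. Put $Z=d\mathbb P'/d\mathbb P$ and $\mathcal C=\sum_i\int_0^t|w_i-w_i'|^2ds$. Then $\mathbb E[Z^pe^{-C\mathcal C}]\le1$ for $p\in\{-1,2,4\}$. Consequently, for $\ell\ge0$,*
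$$\mathbb P(A)\le e^{C\ell}\mathbb P'(A)+e^{-\ell}+\mathbb P(\mathcal C>\ell).\tag{6}$$

*Proof.* In (D), the moment bound is Girsanov's formula.

In (J), we record rings, proposals and decisions. Then $Z$ is a product of Bernoulli likelihood ratios, one for each ring. Acceptance probabilities are bounded away from $0$ and $1$. By Taylor's formula, each ratio has conditional $p$-th moment at most $1+C|w_i-w_i'|^2$. Rings have intensity $\Lambda$, so $Z^pe^{-C\mathcal C}$ is a supermartingale for $C$ large.

For (6), split according to the events $\{Z^{-1}e^{-C\mathcal C}>e^\ell\}$ and $\{\mathcal C>\ell\}$. ∎

Take one particle and $p=2$. Since $h^2\le\min(2,\chi^2)$, deterministic fields satisfy
$$h(\mu U^v_{s,t},\mu U^w_{s,t})^2\le C\int_s^t|v-w|^2.\tag{7}$$
Picard iteration now shows that $\Phi$ is well defined. Gronwall's lemma shows that $\Phi_t$ is Lipschitz in total variation, uniformly on bounded time intervals.

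The next lemma is a version of a known bound on contraction coefficients; compare [19].

**Lemma 5.** *Let $V$ be a Markov kernel and $d=\sup_{x,y}h(\delta_xV,\delta_yV)$. For all laws $m,\mu,\nu$ and bounded $g$,*
$$\operatorname{Var}_m(Vg)\le2d^2\operatorname{Var}_{mV}(g),\qquad h(\mu V,\nu V)\le2d\,h(\mu,\nu).$$

*Proof.* Cauchy–Schwarz gives $|Vg(x)-Vg(y)|^2\le2d^2(Vg^2(x)+Vg^2(y))$. Center $g$ and integrate against $m\otimes m$ to get the first bound. By duality, $\chi^2(\mu V|mV)\le2d^2\chi^2(\mu|m)$. Now take $m=(\mu+\nu)/2$, for which $\frac12h(\mu,\nu)^2\le\chi^2(\mu|m)\le h(\mu,\nu)^2$. ∎

Let $\eta(t)$ be the Lipschitz constant of $\mu\mapsto\mu U_t$ for $h$. It is submultiplicative. By Lemma 5 it is comparable to $\sup_xh(\delta_xU_t,\pi)$. So $\lambda_{\rm Hel}$ exists, it is positive by (5), and $\eta(t)\ge e^{-\lambda_{\rm Hel}t}$ for $t>0$.

On centered $L^2$ functions, $\mathbf U_t$ has the same norm as $U_t$, by the orthogonal decomposition of a tensor product. Lemma 5 and (5) therefore give
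$$\chi^2(\rho\mathbf U_t|\Pi_\infty)\le CKe^{-ct}\qquad\text{whenever }\rho\le K\Pi_\infty.\tag{8}$$

**Lemma 6.** *Under (S), $S(t+s)\le Ce^{-cs}S(t)$.*

*Proof.* Cut $[0,s]$ at the integers, into intervals $[s_k,s_{k+1}]$. Replace $v$ by $u_*$ on one interval at a time. By (7), for any $\nu$,
$$h(\nu U^v_{0,s},\nu U_s)\le C\sum_k\eta(s-s_{k+1})\sup_{[s_k,s_{k+1}]}|v-u_*|.\tag{9}$$
For $v=v^{\bar\mu}$, (S) bounds this by $Ce^{-cs}\|\bar\mu-\pi\|\le Ce^{-cs}\sqrt{S(0)/N}$. Also $h(\mu_iU_s,\pi)\le\eta(s)h(\mu_i,\pi)$. Squaring and summing gives the case $t=0$. For general $t$, start from the product law $\Pi_t$, whose mean is $\Phi_t\bar\mu$. ∎

Since $S(0)\le2N$, it follows that, for $s>0$,
$$\tau\le C\log(2N),\qquad S(\tau+s)\le Ce^{-cs},\qquad S(\tau-s)\ge ce^{cs}\ \ (s\le\tau).\tag{10}$$

## 3. Concentration of the field

An empirical measure need not be close to its mean in total variation, so (S) cannot be applied to it directly. The next lemma reduces the comparison to fixed test functions.

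Say that a random law $\mu$ is *$a$-close* to a deterministic law $\nu$ if $\|(\mu-\nu)(f)\|_{\psi_2}\le a\operatorname{osc}(f)$ for every bounded Borel $f:E\to\mathsf H$.

**Lemma 7.** *Assume (S). If $\mu$ is $a$-close to $\nu$, then $\|v^\mu_t-v^\nu_t\|_{\psi_2}\le Cae^{-ct}$.*

*Proof.* Put $w=v^\nu$ and $\tilde m_s=\mu U^w_{0,s}$, and let
$$\xi_s=\tilde m_s(\phi)-w_s=(\mu-\nu)(U^w_{0,s}\phi).$$
The test function here is deterministic, so (5) gives $\|\xi_s\|_{\psi_2}\le Cae^{-cs}$.

Cut $[0,t]$ at the integers. On $[s_k,s_{k+1}]$ put $g(s)=\|\tilde m_s-\Phi_{s-s_k}\tilde m_{s_k}\|$. The fields driving these two evolutions differ by at most $|\xi_s|+2g(s)$. By (7) and Gronwall's lemma,
$$g(s_{k+1})^2\le C\int_{s_k}^{s_{k+1}}|\xi_s|^2ds.\tag{11}$$
Now write
$$\tilde m_t-\Phi_t\mu=\sum_k\Big(\Phi_{t-s_{k+1}}\tilde m_{s_{k+1}}-\Phi_{t-s_{k+1}}\Phi_{s_{k+1}-s_k}\tilde m_{s_k}\Big).$$
By (S), (11) and Cauchy–Schwarz,
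$$\|\tilde m_t-\Phi_t\mu\|^2\le C\int_0^te^{-c(t-s)}|\xi_s|^2ds.\tag{12}$$
Finally, $|v^\mu_t-v^\nu_t|\le|\xi_t|+2\|\tilde m_t-\Phi_t\mu\|$. Take $\psi_1$ norms in (12) to conclude. ∎

**Proposition 8.** *Assume (S). If $X_0$ has law $\rho\le K\bigotimes_i\mu_i$, with $K\ge1$, then*
$$N\|u(X_t)-v^{\bar\mu}_t\|_{\psi_2}^2\le C(1+e^{-ct}\log K).$$

*Proof.* *Short times.* Start from a point of $E^N$ with empirical measure $m$. Let $\mathbb Q$ be the law on $[0,t_1]$ of independent particles with field $v^m$. Under $\mathbb Q$, the empirical measure at time $s$ has mean $\Phi_sm$, so it is $CN^{-1/2}$-close to $\Phi_sm$. Hence $\mathcal C=N\int_0^{t_1}|u(X_s)-v^m_s|^2ds$ has $\psi_1$ norm at most $Ct_1$.

Fix $t_1$ small. By Lemma 4, the density $Z$ of the interacting law satisfies
$$\mathbb E_{\mathbb Q}Z^2\le\big(\mathbb E_{\mathbb Q}Z^4e^{-C\mathcal C}\big)^{1/2}\big(\mathbb E_{\mathbb Q}e^{C\mathcal C}\big)^{1/2}\le2.$$
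By Cauchy–Schwarz, the empirical measure of the interacting system is also $CN^{-1/2}$-close to $\Phi_sm$, for $s\le t_1$.

*Long times.* We telescope along the flow, as is customary for particle approximations [20]. Cut $[0,t]$ at the multiples of $t_1$, as $0=s_0<\dots<s_n=t$. Let $m_k$ be the empirical measure at time $s_k$. Put $\nu_0=\bar\mu$ and $\nu_k=\Phi_{s_k-s_{k-1}}m_{k-1}$. Then
$$u(X_t)-v^{\bar\mu}_t=\sum_{k=0}^n\big(v^{m_k}_{t-s_k}-v^{\nu_k}_{t-s_k}\big).\tag{13}$$
For $k\ge1$, condition on $X_{s_{k-1}}$ and apply Lemma 7. The $k$-th term has $\psi_2$ norm at most $CN^{-1/2}e^{-c(t-s_k)}$.

Under $\bigotimes\mu_i$, the term $k=0$ has norm at most $CN^{-1/2}e^{-ct}$. Passing to $\rho$ multiplies a $\psi_2$ norm by at most $\sqrt{\log_2(2K)}$, by Jensen's inequality. Summing over $k$ gives the result. ∎

## 4. Comparison with independent particles

The following proposition does not use (S).

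**Proposition 9.** *Let $X_0$ have any law $\rho$, and let $v$ be a deterministic field. Suppose that*
$$N\|u(X_s)-v_s\|_{\psi_2}^2\le C_*(1+t-s)\qquad(0\le s\le t).\tag{14}$$
*Then $\rho R_t\preceq\rho\mathbf U^v_{0,t}$, with constants depending only on $C_*$ and the model.*

### Proof in case (J)

We change the dynamics of each particle only after its last regeneration. Regeneration on intervals without rings is the mechanism of [1]. Looking backward from the final time is in the spirit of [21].

*Step 1: regenerations.* By Doeblin's condition, the law of a free path of length one is a mixture of two laws with weights $\alpha$ and $1-\alpha$. Under the first, the endpoint has law $\kappa$, whatever the starting point.

Give each particle an independent $\alpha$-coin for each integer block $(k-1,k]\subset[0,t]$. If its clock does not ring in that block, use the coin to select the component of the mixture. This leaves the joint law of clocks and paths unchanged. The particle *regenerates* in the block if there is no ring and the first component is selected.

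Let $T_i$ be the end of the last block in which particle $i$ regenerates, or $0$ if there is none. Call its rings in $(T_i,t]$ *late*, and let $M_i$ be their number. The pairs $(T_i,M_i)$ are independent, since each depends only on one particle's clock and coins.

Blocks are regenerations independently, with probability $\alpha e^{-\Lambda}$. So $t-T_i$ has an exponential tail, uniformly in $t$. The same holds for $M_i$: if $M_i>m$, then either $t-T_i>m/(2\Lambda)$, or the clock rings more than $m$ times in the last $m/(2\Lambda)$ units of time.

*Step 2: a hybrid system.* Let $\mathbb P$ be the interacting law. Let $\mathbb P'$ be the law under which decisions at late rings use $v_s$, while all other decisions use $u(X_{s-})$.

Condition on $X_0$, the clocks and the coins. Under $\mathbb P'$, each particle with $T_i>0$ is at a fresh $\kappa$-distributed point at time $T_i$. After $T_i$, every particle moves autonomously in the field $v$. The same description applies to the system that uses $v$ at all rings. Therefore
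$$X_t\sim\rho\mathbf U^v_{0,t}\quad\text{under }\mathbb P'.$$

The density $d\mathbb P/d\mathbb P'$ is the product of the Bernoulli ratios at the late rings. Put
$$\Sigma=\sum_{\text{late rings }s}|u(X_{s-})-v_s|^2.$$
Given the clocks and coins, condition successively on the decisions, as in Lemma 4. This gives $\mathbb E[(d\mathbb P/d\mathbb P')e^{-C\Sigma}]\le1$. As in (6),
$$\rho R_t(A)\le e^{C\ell}\rho\mathbf U^v_{0,t}(A)+e^{-\ell}+\mathbb P(\Sigma>\ell).\tag{15}$$

*Step 3: $\Sigma$ has an exponential tail.* Fix $\ell\ge1$. Write $a=t-s$ and
$$y_s=\frac{N|u(X_{s-})-v_s|^2}{C_*(1+a)}.$$
By (14), $\mathbb Ee^{y_s}\le2$ for almost every $s$. We have $y_s\le\ell+a+e^{y_s-\ell-a}$, and also $|u-v|^2\le4$. Hence $\Sigma\le\sum_i\zeta_i+\Sigma'$, where
$$\zeta_i=M_i\min\Big\{4,\frac{C_*\ell(1+t-T_i)^2}N\Big\},\qquad\Sigma'=\frac{C_*e^{-\ell}}N\sum_{\text{all rings }s}(1+a)e^{-a}e^{y_s}.$$

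The summand in $\Sigma'$ is predictable in the filtration of clocks and paths, where rings have total intensity $N\Lambda$. So $\mathbb E\Sigma'\le Ce^{-\ell}$, and $\mathbb P(\Sigma'>1)\le Ce^{-\ell}$.

The $\zeta_i$ are independent. For a small fixed $\theta>0$, Step 1 gives
$$\mathbb Ee^{\theta\zeta_i}\le1+\frac{\theta C_*\ell}N\,\mathbb E\big[M_i(1+t-T_i)^2e^{4\theta M_i}\big]\le e^{C\ell/N}.$$
Chernoff's bound gives $\mathbb P(\sum_i\zeta_i>C'\ell)\le e^{-\ell}$ for $C'$ large.

Thus $\mathbb P(\Sigma>\ell)\le Ce^{-c\ell}$. Optimizing (15) in $\ell$ proves the proposition. ∎

### Proof in case (D)

Here hypercontractivity replaces regeneration.

By (5) and the two-sided density bounds, there is a $T$ with the following property. For every kernel $V=U^v_{s,s+T}$ and every law $\nu$, the density of $\delta_xV$ with respect to $\nu V$ is within $1/2$ of $1$.

If $f$ has mean $m$ and variance $\sigma^2$ under $\nu V$, then $|Vf-m|\le\sigma/2$ and $\nu(Vf-m)=0$. Hence
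$$\nu\big((Vf)^4\big)\le m^4+\tfrac32m^2\sigma^2+\tfrac12|m|\sigma^3+\tfrac1{16}\sigma^4\le(m^2+\sigma^2)^2.$$
So $V$ is a contraction from $L^2(\nu V)$ to $L^4(\nu)$. By Minkowski's integral inequality, the same holds for $V^{\otimes N}$ and any product law.

Let $n=\lfloor t/T\rfloor$. Put $s_k=t-kT$ for $k\le n$, and $s_{n+1}=0$. Write $\mathbf V_k=\mathbf U^v_{s_{k+1},s_k}$. For $A\subset E^N$ and $\varepsilon\in(0,1)$, define
$$f_0=\tfrac12(1+\varepsilon^{-1/2}\mathbf 1_A),\qquad f_{k+1}=(\mathbf V_kf_k)^2,\qquad G_k=\frac{f_k(X_{s_k})}{\mathbf V_kf_k(X_{s_{k+1}})}.$$

Suppose that $\delta_x\mathbf U^v_{0,t}(A)\le\varepsilon$. Then $\delta_x\mathbf U^v_{0,t}(f_0^2)\le1$. By the contraction property, $\delta_x\mathbf U^v_{0,s_k}(f_k^2)\le1$ for all $k\le n$, and so $f_{n+1}(x)\le1$. If $X_0$ is such a point, telescoping gives
$$\log f_0(X_t)\le Y:=\sum_{k=0}^n2^{-k}\log_+G_k.$$

If the field is replaced by $v$ on $[s_{k+1},s_k]$, then $G_k$ has mean one. By (14), the cost $\mathcal C$ of this replacement has $\psi_1$ norm at most $C(k+1)$. So (6) and Markov's inequality give $\|\log_+G_k\|_{\psi_1}\le C(k+1)$ under the interacting law. Thus $\|Y\|_{\psi_1}\le C$, and
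$$\rho R_t(A)\le\mathbb P\big(e^Y\ge\tfrac12\varepsilon^{-1/2}\big)+\rho\{x:\delta_x\mathbf U^v_{0,t}(A)>\varepsilon\}\le C\varepsilon^c+\varepsilon^{-1}\rho\mathbf U^v_{0,t}(A).$$
Optimize in $\varepsilon$. ∎

## 5. Proof of Theorem 1

Propositions 8 and 9 give $\rho R_t\preceq\Pi_t$ for every product law $\rho$. We now turn such bounded comparisons into convergence.

**Lemma 10 (return).** *There are constants $C_0,c_0,C_1$ such that the class of laws*
$$\mathcal W=\{\sigma:\ \sigma(A)\le C_0\Pi_\infty(A)^{c_0}\text{ for all }A\}$$
*contains $\rho R_t$ whenever $\rho\le K\Pi_\infty$ and $t\ge C_1\log K$.*

*Proof.* For $t\ge\log K$, Proposition 8 gives
$$N\|u(X_s)-u_*\|_{\psi_2}^2\le C(1+te^{-cs})\le C(1+t-s).$$
So $\rho R_t\preceq\rho\mathbf U_t$, with constants independent of $K$. For $t\ge C_1\log K$, (8) and Cauchy–Schwarz give $\rho\mathbf U_t(A)\le C\Pi_\infty(A)^{1/2}$. ∎

If $\sigma\preceq\Pi_\infty$ has density $f$, Markov's inequality gives
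$$\sigma(f>K)\le CK^{-c}.\tag{16}$$

**Lemma 11 (overlap).** *There are $T>0$ and $\delta\in(0,1/2]$, independent of $N$, such that $\|\rho R_T-\rho'R_T\|\le1-\delta$ for all $\rho,\rho'\in\mathcal W$.*

*Proof.* By (16), each law in $\mathcal W$ dominates half of a law bounded by $K\Pi_\infty$, for a fixed $K$. It therefore suffices to treat $\rho,\rho'\le K\Pi_\infty$. By (8), choose $T$ so that $\|\rho\mathbf U_T-\Pi_\infty\|\le1/8$ for all such $\rho$.

Let $\Pi_\infty(A)\ge1/2$. Apply (6) with $\mathbb P$ the independent system in the field $u_*$ and $\mathbb P'$ the interacting system. Stationarity of $\Pi_\infty$ under $\mathbf U_t$ gives $\mathbb E\mathcal C\le KT$. Hence
$$\tfrac38\le e^{C\ell}\rho R_T(A)+e^{-\ell}+KT/\ell.$$
A large fixed $\ell$ gives $\rho R_T(A)\ge\delta$, and likewise for $\rho'$. For every set, either the set or its complement has $\Pi_\infty$-measure at least $1/2$. The lemma follows. ∎

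Put $\bar d(t)=\sup_{\rho,\rho'\in\mathcal W}\|\rho R_t-\rho'R_t\|$, and $\bar d(t)=1$ for $t<0$.

**Lemma 12.** *We have $\bar d(t)\le Ce^{-ct}$.*

*Proof.* Let $\rho,\rho'\in\mathcal W$. By Lemma 11,
$$\rho R_T-\rho'R_T=(1-\delta)(\sigma-\sigma')$$
for some laws $\sigma\le2\rho R_T$ and $\sigma'\le2\rho'R_T$. By (16), $\rho R_T(A)\le K\,\Pi_\infty R_T(A)+CK^{-c}$ for every $K$. Since $\Pi_\infty R_T\in\mathcal W$, it follows that $\sigma\preceq\Pi_\infty$, and likewise for $\sigma'$.

Let $f$ be the density of $\sigma$. Choose $0=K_0<K_1<\cdots$ with $\int(f-K_k)_+\,d\Pi_\infty=2^{-k}$. Then
$$\sigma=\sum_{k\ge1}2^{-k}\sigma_k,\qquad\sigma_k=2^k(f\wedge K_k-f\wedge K_{k-1})\,\Pi_\infty,$$
and each $\sigma_k$ is a probability. By (16), $2^{-k}\le CK_k^{-c}$, so $\sigma_k\le e^{Ck}\Pi_\infty$. Lemma 10 gives $\sigma_kR_{C_2k}\in\mathcal W$ for a constant $C_2$.

Decomposing $\sigma'$ in the same way, we obtain
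$$\bar d(t)\le(1-\delta)\sum_{k\ge1}2^{-k}\,\bar d(t-T-C_2k)\qquad(t\ge T).\tag{17}$$
Choose $\gamma>0$ with $(1-\delta)\sum_k2^{-k}e^{\gamma(T+C_2k)}\le1$. The bound $\bar d(t)\le e^{-\gamma(t-T)}$ is trivial for $t\le T$. By (17), it extends inductively to each further interval of length $T$. ∎

**The invariant law.** Since $\Pi_\infty R_s\in\mathcal W$ for all $s$, we have $\|\Pi_\infty R_{t+s}-\Pi_\infty R_t\|\le\bar d(t)$. So $\Pi_\infty R_t$ converges to an invariant law $\pi_N\in\mathcal W$. This completes (1).

**Upper bound.** Put $t=\tau+s$ and $K=e^{\theta s}$, with $\theta>0$ small. By (10),
$$\|\Pi_t-\Pi_\infty\|\le\sqrt{S(t)}\le C/K.$$
Let $A$ be the positive set in a Hahn decomposition of $\rho R_t-K\Pi_\infty$. Then $\Pi_\infty(A)\le1/K$, so (1) gives $\rho R_t(A)\le CK^{-c}$.

For large $s$, the law $\rho R_t$ conditioned on $A^c$ is at most $2K\Pi_\infty$. Lemmas 10 and 12 give
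$$\|\rho R_{\tau+2s}-\pi_N\|\le CK^{-c}+\bar d(s-C_1\log(2K))\le Ce^{-cs}.$$
This proves (2). Applied to point masses, it also proves uniqueness of $\pi_N$.

**Lower bound.** Hellinger affinities multiply, so $\int\sqrt{d\Pi_t\,d\Pi_\infty}\le e^{-S(t)/2}$. Hence some set $A$ has $\Pi_t(A^c)+\Pi_\infty(A)\le e^{-S(t)/2}$. By (1),
$$1-\|\rho R_t-\pi_N\|\le\rho R_t(A^c)+\pi_N(A)\le Ce^{-cS(t)}.$$
Together with (10), this proves (3).

**Worst case.** By convexity, $d_N(t)$ is also the supremum of $\|\rho R_t-\pi_N\|$ over product laws. So (2) and (3) hold for $d_N$ around $\tau_N$. By (10), $d_N(t)\le CN^pe^{-ct}$ for some $p\ge1$. Since $d_N\le d_N^{1/p}$, we get $d_N(t)\le CNe^{-ct}$ with new constants. ∎

## 6. Proof of Theorem 2

### Linearization

Duhamel's formula for $m_t=\Phi_t\mu$ reads
$$m_t=\mu P_t+\int_0^tF(m_s)P_{t-s}\,ds,\qquad F(m)=m(L_{m(\phi)}-L).$$
The map $F$ takes values in finite measures in case (J), and in divergences of finite vector measures in case (D). Under (R) it has a Lipschitz derivative. In both cases $P_t$ maps the target space into measures, with norm at most $Ct^{-1/2}$ for $t\le1$.

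Define $\mathcal T_tq=q_t$ by
$$q_t=qP_t+\int_0^tDF(\pi)[q_s]P_{t-s}\,ds.$$
This is a semigroup, so $\lambda_{\rm lin}$ exists and $\|\mathcal T_t\|\ge e^{-\lambda_{\rm lin}t}$ for $t>0$. Subtracting the equations and applying Gronwall's lemma with kernel $t^{-1/2}$ gives
$$\|\Phi_1\mu-\Phi_1\nu-\mathcal T_1(\mu-\nu)\|\le C\|\mu-\nu\|\,(\|\mu-\pi\|+\|\nu-\pi\|).\tag{18}$$
For each $\lambda'<\lambda_{\rm lin}$, the operator $\mathcal T_1$ has norm at most $e^{-\lambda'}$ in the equivalent norm $\sup_{k\ge0}e^{\lambda'k}\|\mathcal T_kq\|$.

**Lemma 13.** *If $\lambda_{\rm lin}<\infty$ and $\delta>0$, then for all large integers $n$,*
$$\sup_\mu\|\Phi_n\mu-\pi\|\ge\tfrac14e^{-(\max(\lambda_{\rm lin},0)+3\delta)n}.$$

*Proof.* Put $\omega=-\lambda_{\rm lin}$. A measure of mass zero and norm one is a difference of two laws. So some law $\nu$ has $\|\mathcal T_n(\nu-\pi)\|\ge e^{\omega n}/3$.

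Let $\varepsilon=e^{-(\omega_++3\delta)n}$, $\mu=\pi+\varepsilon(\nu-\pi)$ and $q_k=\Phi_k\mu-\pi$. Work in an equivalent norm $|\cdot|$ in which $\mathcal T_1$ has norm at most $e^{\omega+\delta/2}$. By (18), $|q_{k+1}-\mathcal T_1q_k|\le C|q_k|^2$. For large $n$, induction gives
$$|q_k|\le e^{(\omega+\delta)k}|q_0|\le Ce^{-2\delta n}\qquad(k\le n).$$
Summing the errors gives $|q_n-\mathcal T_nq_0|\le Cn\varepsilon e^{(\omega-\delta)n}$. Hence $\|q_n\|\ge\varepsilon e^{\omega n}/4$ for large $n$. ∎

### The equivalences

**1 ⇒ 2.** This follows from Lemma 13.

**2 ⇒ 3.** Fix $0<\lambda'<\lambda_{\rm lin}$. By (18), in a suitable equivalent norm, $\Phi_1$ is $e^{-\lambda'}$-Lipschitz on a small ball around $\pi$. All orbits enter this ball by a fixed time. So (S) holds, and it holds with every rate $\lambda'<\lambda_{\rm lin}$.

For the last two implications, change only the field of particle 1 to $v^{\bar\mu}$. Lemma 4 with $p=-1$ and Jensen's inequality bound the relative entropy by $C\,\mathbb E\mathcal C$. By Pinsker's inequality and Proposition 8,
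$$\|\operatorname{Law}(X_{1,t})-\mu_1U^{v^{\bar\mu}}_{0,t}\|\le C\sqrt{t/N}.\tag{19}$$

**3 ⇒ 4.** Take $C_3$ large. For $t\le C_3\log N$, use (19) and (5). For larger $t$, use $d_N(t)\le CNe^{-ct}$.

**4 ⇒ 1.** On a bounded time interval, (S) always holds with constants depending on the interval. Hence so does (19). Start from $\mu^{\otimes N}$ and $\nu^{\otimes N}$ and let $N\to\infty$. This gives $\|\Phi_t\mu-\Phi_t\nu\|\le Ce^{-ct}$. All orbits are therefore Cauchy and converge exponentially to one limit, which is an equilibrium by continuity.

### The constant

Let $\lambda=\min(\lambda_{\rm lin},\lambda_{\rm Hel})$. By (9), for every $\lambda'<\lambda$ and all $\mu,\nu$,
$$h(\nu U^{v^\mu}_{0,t},\nu U_t)\le C_{\lambda'}e^{-\lambda't}\|\mu-\pi\|.\tag{20}$$
So $S(t)\le C_{\lambda'}Ne^{-2\lambda't}$, which gives the upper bound in (4).

For the lower bound, assume $\lambda<\infty$. Fix a small $\delta>0$ and put $n=\lfloor\log N/(2\lambda+7\delta)\rfloor$. It suffices to find product laws with $S(n)\to\infty$, since Lemma 6 then gives $\tau\ge n$ for large $N$.

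If $\lambda=\lambda_{\rm lin}$, take $\rho=\mu^{\otimes N}$ with $\mu$ from Lemma 13. Then $S(n)\ge cNe^{-(2\lambda+6\delta)n}\to\infty$.

If $\lambda=\lambda_{\rm Hel}$, choose $x$ with $h(\delta_xU_n,\pi)\ge ce^{-\lambda n}$. Start $\lceil Ne^{-2\delta n}\rceil$ particles at $x$ and the others with law $\pi$. Then $\|\bar\mu-\pi\|\le2e^{-2\delta n}$. With $\lambda'=\lambda-\delta$, the error (20) at time $n$ is $o(e^{-\lambda n})$. So $S(n)\ge cNe^{-(2\lambda+2\delta)n}\to\infty$. ∎

## 7. Proof of Theorem 3

We may assume $\pi\in\mathcal B$. By the argument for 2 ⇒ 3, (S) holds for laws within some distance $4\varepsilon$ of $\pi$. It therefore also holds on the forward orbit of $\mathcal B$. So Lemma 6 and (10) remain valid.

**Localizing Lemma 7.** Fix a large $T_*$. Call a law $\nu$ *good* if $\|\Phi_t\nu-\pi\|\le2\varepsilon$ for all $t\ge T_*$. The flow preserves good laws.

In the notation of Lemma 7, suppose that $\nu$ is good and that
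$$\int_0^\infty e^{c's}|\xi_s|^2ds\le\varepsilon'.\tag{21}$$
Here $c'>0$ is small and independent of $T_*$, and $\varepsilon'$ is small depending on $T_*$.

Repeat the proof of Lemma 7 with intervals of length $T_*$. It applies (S) only to the pairs $\tilde m_{jT_*}$ and $\Phi_{T_*}\tilde m_{(j-1)T_*}$, for $j\ge1$. By (5), the first law is within $3\varepsilon$ of $\pi$. By (11) and (21), the second is within $\varepsilon$ of the first. So (12) holds, and only its prefactor depends on $T_*$. Choosing $\varepsilon'$ to absorb this prefactor, and using (5), we get
$$\|\Phi_t\mu-\Phi_t\nu\|\le Ce^{-ct},\qquad\text{with }C,c\text{ independent of }T_*.\tag{22}$$

**Localizing Proposition 8.** The bounds on $\xi$ do not use stability. For $k\ge1$, the integral in (21) for the pair $(m_k,\nu_k)$ has $\psi_1$ norm $O(1/N)$. The same holds for $k=0$ under the product law. So all pairs in (13) satisfy (21), outside an event of probability at most $C(K+t)e^{-c_1N}$.

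Outside this event, every $\nu_k$ is good. Indeed, $\nu_0=\bar\mu$ is good for large $T_*$. If $\nu_0,\dots,\nu_k$ are good, then (22) gives
$$\|\Phi_sm_k-\Phi_{s+s_k}\bar\mu\|\le\sum_{j\le k}Ce^{-c(s+s_k-s_j)}\le C'e^{-cs},$$
with $C'$ independent of $T_*$. If $T_*$ is large enough, this makes $m_k$ good, and hence $\nu_{k+1}$ too.

The estimates of the terms of (13) therefore hold outside the exceptional event. On that event, use $|u-v|\le2$. When $K,t\le e^{c_1N/2}$, its indicator has $\psi_2$ norm $O(N^{-1/2})$. So Proposition 8 holds in this range, and so do the bound $\rho R_t\preceq\Pi_t$ and Lemma 10. In particular $\pi_N\in\mathcal W$, which gives (1) and (3).

**The upper bound.** Lemma 11 is unchanged. In (17), the return property can fail only for $k\ge cN$, and these terms contribute at most $Ce^{-cN}$. Because of the factor $1-\delta$, the same induction gives
$$\bar d(t)\le Ce^{-ct}+Ce^{-cN}.$$
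For $t\le e^{cN}$,
$$\|\pi_NR_t-\pi_N\|=\|(\Pi_\infty R_t)R_N-\Pi_\infty R_N\|\le\bar d(N)\le Ce^{-cN}.$$
Thus $\|\sigma R_t-\pi_N\|\le Ce^{-ct}+Ce^{-cN}$ for $\sigma\in\mathcal W$. The proof of (2) now applies with $K=e^{\theta\min(s,N)}$. ∎

## 8. Examples

On the sphere $S^{n-1}$ with uniform law $\kappa$, put $M(s)=\int e^{sx_1}\kappa(dx)$. Comparing Taylor coefficients gives
$$M'(s)\le\frac snM(s)\quad(s\ge0),\qquad\text{hence}\qquad\log M(s)\le\frac{s^2}{2n}.\tag{23}$$

### Rotators

Take $E=S^{n-1}$ with $n\ge2$, $\phi(x)=x$, and $b(x,u)=\nabla_x\langle\mathsf Au,x\rangle$. The real matrix $\mathsf A$ need not be symmetric.

**Corollary 14.** *Suppose that $\langle\mathsf Au,u\rangle\le a_0|u|^2$ for some $a_0\in[0,n)$. Let $a=\max(0,\max\operatorname{Re}\operatorname{spec}\mathsf A)$. Then there is cutoff with a bounded window, at*
$$\tau_N\sim\frac{\log N}{2(n-1)(1-a/n)}.$$

*Proof.* Let $H$ and $I$ be the entropy and Fisher information of $m_t=\Phi_t\mu$ relative to $\kappa$, and let $u=m_t(\phi)$. Integration by parts gives
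$$\dot H=-I+(n-1)\langle\mathsf Au,u\rangle.$$
The log-Sobolev inequality on the sphere states that $I\ge2(n-1)H$ [22]. By (23) and the entropy inequality, $H\ge n|u|^2/2$. So $\dot H\le-2(n-1)(1-a_0/n)H$. Since $H$ is uniformly bounded at time one, condition 1 of Theorem 2 holds with $\pi=\kappa$.

Here $U_t$ is the heat semigroup, so $\lambda_{\rm Hel}=n-1$. The linearized generator acts on first harmonics as $(n-1)(\mathsf A/n-\mathrm{Id})$, and on higher harmonics as $\Delta$. Apply (4). ∎

The choice $\mathsf A=\beta\,\mathrm{Id}$ gives the Langevin dynamics of the mean-field $O(n)$ model in its whole subcritical range $\beta<n$. A multiple of a rotation gives the non-reversible Kuramoto–Sakaguchi model
$$d\theta_i=\frac\beta N\sum_j\sin(\theta_j-\theta_i+\vartheta)\,dt+\sqrt2\,dB_i.$$
It has cutoff at $\tau_N\sim\log N/(2-\beta\cos\vartheta)$ whenever $0\le\beta\cos\vartheta<2$, however large $\beta$ is.

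### Gibbs samplers

Let $\kappa$ be any non-atomic law on $E$. Each particle jumps at rate one to the law
$$\Gamma_u(dz)\propto e^{\beta\langle u,\phi(z)\rangle}\kappa(dz).$$
This is of type (J), with a small rate of refreshment from $\kappa$ counted in $L$. With self-interaction removed, it is the Gibbs sampler for the pair energy $-\beta\langle\phi(x),\phi(y)\rangle/N$.

Since $\delta_xU_t=e^{-t}\delta_x+(1-e^{-t})\pi$, we have $\lambda_{\rm Hel}=1/2$. The limit equation is $\dot m=\Gamma_u-m$, and the field solves $\dot u=\Gamma_u(\phi)-u$. The derivative of $u\mapsto\Gamma_u(\phi)$ is $\beta\operatorname{Cov}_{\Gamma_u}(\phi)$.

- **Repulsive case.** For any $\beta\le0$, the field equation contracts at rate one. So (S) holds and $\lambda_{\rm lin}\ge1$. There is cutoff at $\tau_N\sim\log N$ at every temperature.
- **Attractive case.** On the sphere with $n\ge2$, $\phi(x)=x$ and $0\le\beta<n$, (23) gives $|\Gamma_u(\phi)|\le\beta|u|/n$. So Theorem 2 applies, with $\lambda_{\rm lin}=1-\beta/n$, and
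$$\tau_N\sim\frac{\log N}{\min\{1,\,2(1-\beta/n)\}}.$$

In the attractive case the cutoff constant changes regime at $\beta=n/2$. Both exponents in (4) are therefore needed.
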